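\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ve}{\varepsilon}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}

\title{Growth rate theorem for Kronecker moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Douglas's conjecture that the exponential growth rate of the Euler characteristics of Kronecker moduli spaces exists and is a continuous function of the slope of the dimension vector. The same holds for all the coefficients in the dense region of a rank two scattering diagram whose initial walls are polynomials with positive coefficients. The growth rate is the minimum of a convex function, which is a limit of logarithms of positive Laurent polynomials modeled on cluster variables.
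\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A representation of the \emph{$m$-Kronecker quiver} with dimension vector $(p,q)$ is an $m$-tuple of linear maps $\bC^p\to\bC^q$. It is \emph{stable} if the dimension vector $(p',q')$ of each non-zero proper subrepresentation satisfies $pq'>qp'$. For coprime $(p,q)$, the stable representations have a smooth projective moduli space $M^m_{p,q}$.

Let $m\geq 3$ and $r_\pm:=(m\pm\sqrt{m^2-4})/2$. Motivated by the counting of BPS states, M.~Douglas conjectured that there is a continuous function $f$ on $[r_-,r_+]$ such that
\begin{align}\label{eq:Douglas}
    \frac1p\log\chi(M^m_{p,q})\longrightarrow f(r)\qquad\text{as } p\to\infty,\ q/p\to r,
\end{align}
where $(p,q)$ runs over the coprime pairs with $q/p\in[r_-,r_+]$. See Weist \cite{Wei-loc} for this formulation, and also the survey \cite{Rei-survey}.

Weist \cite{Wei-loc} gave exponential lower bounds, and computed the limit along the pairs $(p,p+1)$. It equals
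\begin{align*}
    K_m:=(m-1)^2\log\big((m-1)^2\big)-(m^2-2m)\log(m^2-2m).
\end{align*}
Exact formulas or asymptotics are known for some other special families: the diagonal \cite{Rei-funct}, the pairs $(p,kp+1)$ \cite{Wei-Euler,CS}, and the ray through $(3,2)$ for $m=3$, the last one conditionally on a conjectural algebraic equation \cite{Mainiero}. Each of these families stays at bounded distance from a rational ray. To our knowledge, the existence of the limit \eqref{eq:Douglas} was not known for any $r\in(r_-,r_+)$, even for $r=1$.

We prove the conjecture by a convexity argument. The idea is taken from Ishibashi \cite{Ish}, who extended Kerckhoff's solution of the Nielsen realization problem \cite{Kerckhoff} to cluster modular groups. He uses that Laurent positivity makes the logarithm of a cluster variable convex in logarithmic coordinates, and he studies the minimum of a function built from these logarithms. In his work the minimizer is the desired fixed point. In ours, the minimum \emph{value} is the desired growth rate. Table~\ref{tab:compare} compares the two settings.

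\begin{table}[ht]
\centering
\begin{tabular}{c|c}
Fixed points \cite{Ish} & Growth rates \\ \hline
log-cluster variables & the functions $\log Z_w$ and their limit $P_\theta$ \\
balanced condition & the slope lies in the dense region \\
$0$ is a subgradient & three families of gradings can be glued
\end{tabular}
\medskip
\caption{Two uses of convexity.}
\label{tab:compare}
\end{table}

\subsection{Growth rate theorem}
Fix two polynomials
\begin{align}\label{eq:initial}
    \varphi_1(x)=\sum_{j=0}^{\ell_1}\varphi_{1,j}x^j,\qquad
    \varphi_2(y)=\sum_{j=0}^{\ell_2}\varphi_{2,j}y^j
\end{align}
with constant term $1$, such that every $\varphi_{i,j}$ is a positive integer and $\ell_1\ell_2>4$. They generate a scattering diagram, and we write $\tau(p,q)$ for the coefficient of $x^py^q$ in its wall function of direction $(p,q)$. The \emph{dense region} consists of the directions for which $q/(p+q)$ lies in the open interval
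\begin{align*}
    \Theta:=\bigg\{\theta\in(0,1)\ \bigg|\ \frac{(1-\theta)^2}{\ell_1}+\frac{\theta^2}{\ell_2}<\theta(1-\theta)\bigg\}.
\end{align*}
To each $\theta$ we attach a convex function $P_\theta:\bR^2\to\bR$ (Definition~\ref{def:pressure}). Our main result reads as follows.

\begin{introthm}[Theorem~\ref{thm:growth}]\label{intro:growth}
For $\theta\in\Theta$, the function $P_\theta$ attains a minimum $s(\theta)>0$, and
\begin{align*}
    \frac{\log\tau(p,q)}{p+q}\longrightarrow s(\theta)\qquad\text{as } p+q\to\infty,\ \frac{q}{p+q}\to\theta.
\end{align*}
The function $s$ is continuous on $\Theta$.
\end{introthm}

Here $p$ and $q$ need not be coprime, and $\theta$ may be irrational. When $\varphi_1=(1+x)^{\ell_1}$, $\varphi_2=(1+y)^{\ell_2}$ and $(p,q)$ is coprime, the number $\tau(p,q)$ is
\begin{enumerate}
    \item a sum of genus zero relative Gromov--Witten invariants \cite{GPS},
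    \item a sum of Euler characteristics of moduli spaces for the complete bipartite quiver \cite{RW},
    \item equal to $m\chi(M^m_{p,q})$, if $\ell_1=\ell_2=m$ \cite{Rei-Poisson}.
\end{enumerate}
From the last case we obtain:

\begin{introthm}[Theorem~\ref{thm:Douglas}]
Douglas's conjecture \eqref{eq:Douglas} holds for every $m\geq3$. We have $f(r_\pm)=0$, and $f(r)=(1+r)\min P_{r/(1+r)}>0$ for $r_-<r<r_+$.
\end{introthm}

The combinatorial input is the formula of Burcroff--Lee--Mou \cite{BLM1,BLM2}, which expresses $\tau(p,q)$ as a weighted count of gradings of a Dyck path. It shows that $\tau(p,q)$ is controlled by coefficients next to the origin of certain positive Laurent polynomials. This gives the upper bound $\min P_\theta$.

The lower bound is the main point. The gradings satisfy long-range constraints, so they cannot be concatenated freely, and $P_\theta$ need not be differentiable at a minimizer. We write $0$ approximately as a convex combination of at most three gradients. Each gradient yields a large family of gradings that can be attached on one particular side of a word. We attach these in layers around a common core, and finish with an explicit outer shell.

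\subsection{The closed formula}
A stronger form of the conjecture \cite{Wei-loc} predicts that
\begin{align}\label{eq:closed}
    f(r)=\frac{K_m}{\sqrt{m-2}}\sqrt{mr-r^2-1}.
\end{align}
We show that the two sides always have bounded ratio, but that \eqref{eq:closed} is false for $m\geq40$ (Proposition~\ref{prop:closed}). We claim no priority for the failure of \eqref{eq:closed}; compare the computations in \cite{CS,Mainiero}. Our estimate does not decide \eqref{eq:closed} for smaller $m$.

\subsection*{Organization of the paper}
Section~\ref{sec:convex} collects three facts on convex functions. Section~\ref{sec:gradings} recalls scattering diagrams and compatible gradings, and rewrites the Burcroff--Lee--Mou formula in terms of finite words. The theorems are proved in Section~\ref{sec:growth}.

\section{Convex functions}\label{sec:convex}
We write $\|\cdot\|$ for the maximum norm on $\bR^2$. The first two lemmas are the forms in which we use \cite[Section 2]{Ish}.

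\begin{lem}\label{lem:log_convex}
If $F$ is a non-zero Laurent polynomial in two variables with non-negative coefficients, then $\xi\mapsto\log F(e^{\xi_1},e^{\xi_2})$ is convex.
\end{lem}

\begin{proof}
This is H\"older's inequality.
\end{proof}

\begin{lem}\label{lem:balanced}
Let $\Delta\subset\bR^2$ be a polygon with $0$ in its interior. If a convex function $P:\bR^2\to\bR$ satisfies $P(\xi)>\max_{\alpha\in\Delta}\inprod{\alpha}{\xi}$ for all $\xi$, then it attains a positive minimum.
\end{lem}

\begin{proof}
The function $P$ is continuous, and $P(\xi)>c\|\xi\|$ for some $c>0$.
\end{proof}

At a point $\xi$ where $P$ is differentiable, we put
\begin{align*}
    H(\xi):=P(\xi)-\inprod{\nabla P(\xi)}{\xi}.
\end{align*}

\begin{lem}\label{lem:three}
Let $P:\bR^2\to\bR$ be a convex function that attains its minimum, and let $\beta>0$. There are at most three points $\xi^{(j)}$ where $P$ is differentiable, and numbers $t_j>0$ with $\sum_jt_j=1$, such that
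\begin{align*}
    \Big\|\sum_jt_j\nabla P(\xi^{(j)})\Big\|\leq\beta,\qquad \sum_jt_jH(\xi^{(j)})\geq\min P-\beta.
\end{align*}
\end{lem}

\begin{proof}
At a minimizer $\xi^\ast$ we have $0\in\partial P(\xi^\ast)$. By \cite[Theorem 25.6]{Rockafellar}, the set $\partial P(\xi^\ast)$ is the convex hull of the compact set of limits of gradients at points tending to $\xi^\ast$. By Carath\'eodory's theorem, $0$ is a convex combination of at most three such limits, with coefficients $t_j>0$. Along the corresponding sequences of points, the first sum tends to $0$ and the second tends to $P(\xi^\ast)$.
\end{proof}

\section{Scattering diagrams and compatible gradings}\label{sec:gradings}
We keep the polynomials \eqref{eq:initial}, and put $\ell:=\max\{\ell_1,\ell_2\}$.

\subsection{Wall functions}
For a primitive vector $(a,b)\in\bZ_{\geq0}^2$ and a power series $g\in1+x^ay^b\bQ[[x^ay^b]]$, let $T_g$ be the automorphism $(x,y)\mapsto(xg^{-b},yg^a)$ of $\bQ[[x,y]]$. The commutator $T_{\varphi_2}^{-1}T_{\varphi_1}T_{\varphi_2}T_{\varphi_1}^{-1}$ factors uniquely as a product, ordered by slope, of automorphisms $T_{g_{a,b}}$ with $a,b>0$ coprime \cite{GPS,GP}. We define $\tau$ by
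\begin{align*}
    g_{a,b}=1+\sum_{k\geq1}\tau(ka,kb)\,x^{ka}y^{kb}.
\end{align*}

\begin{thm}[Reineke \cite{Rei-Poisson}; see also \cite{GP}]\label{thm:Reineke}
If $\varphi_1=(1+x)^m$ and $\varphi_2=(1+y)^m$, then $\tau(a,b)=m\chi(M^m_{a,b})$ for all coprime $a,b>0$.
\end{thm}

This is the first order term of Reineke's formula. That formula identifies $g_{a,b}^{a/m}$ with the generating series of Euler characteristics of framed moduli spaces, the first of which is a $\mathbb{P}^{a-1}$-bundle over $M^m_{a,b}$.

\subsection{Graded words}
A \emph{word} is a finite sequence of letters $\sh$ (horizontal step) and $\sv$ (vertical step). Its length is denoted by $|w|$, and a \emph{factor} is a subword of consecutive letters. A \emph{grading} assigns a \emph{grade} in $\{0,\dots,\ell_1\}$ to each $\sv$, and a grade in $\{0,\dots,\ell_2\}$ to each $\sh$.

The \emph{weight} $\wt(X)\geq1$ of a graded word $X$ is a product over its letters: a letter $\sv$ of grade $j$ contributes $\varphi_{1,j}$, and a letter $\sh$ of grade $j$ contributes $\varphi_{2,j}$. The weight of a family of graded words is the sum of their weights. Define $\mathbf{r}(X)=(r_1(X),r_2(X))$ by
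\begin{align*}
    r_1(X)&:=(\text{number of letters }\sh)-(\text{total grade of the letters }\sv),\\
    r_2(X)&:=(\text{number of letters }\sv)-(\text{total grade of the letters }\sh).
\end{align*}
This vector is additive under concatenation, and $\|\mathbf{r}(X)\|\leq\ell|X|$.

\begin{dfn}
A graded word is
\begin{itemize}
    \item \emph{bad} if it begins with $\sh$, ends with $\sv$, has $r_2<0$ on all non-empty proper prefixes, and has $r_1<0$ on all non-empty proper suffixes;
    \item \emph{compatible} if it has no bad factor;
    \item \emph{left-closed} if $r_1\geq0$ on all prefixes, \emph{right-closed} if $r_2\geq0$ on all suffixes, and \emph{closed} if it is both.
\end{itemize}
\end{dfn}

This is the compatibility of Lee--Li--Zelevinsky \cite{LLZ} and Rupel \cite{Rupel}. They require each factor $\sh\cdots\sv$ to have a non-empty proper prefix with $r_2=0$ or a non-empty proper suffix with $r_1=0$. The two conditions agree, since one letter raises $r_i$ by at most $1$. Observe that a grading is compatible if it vanishes on all letters $\sh$, or on all letters $\sv$.

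\begin{lem}\label{lem:glue}
\begin{enumerate}
    \item Factors of compatible words are compatible. Lowering grades preserves compatibility, left-closedness and right-closedness.
    \item A concatenation of left-closed compatible words is left-closed and compatible. The same holds for right-closed words.
    \item Let $X$ be closed and compatible. If $A$ is left-closed and compatible, and $r_2(A'X)\geq0$ for every suffix $A'$ of $A$, then $AX$ is closed and compatible. If $B$ is right-closed and compatible, and $r_1(XB')\geq0$ for every prefix $B'$ of $B$, then $XB$ is closed and compatible.
    \item If $r_1\geq-k$ on all prefixes of $X$, then $X$ can be made left-closed by lowering its grades by at most $k$ in total. The symmetric statement holds for $r_2$ and suffixes.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Lowering a grade does not decrease $r_1$ or $r_2$ on any factor.

(2), (3) Suppose that a bad factor of $YY'$ meets both $Y$ and $Y'$. Then $Y$ has a suffix with $r_2<0$, and $Y'$ has a prefix with $r_1<0$. So a concatenation $YY'$ of compatible words is compatible as soon as $Y$ is right-closed or $Y'$ is left-closed. The claims on closedness follow from the additivity of $\mathbf{r}$.

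(4) The shortest prefix with $r_1<0$ ends with a letter $\sv$ of positive grade. Lowering this grade by $1$ raises $r_1$ by $1$ on every prefix where it was negative. Repeat this step.
\end{proof}

Let $c_0$ be the largest of the coefficients $\varphi_{i,j}$, and put
\begin{align*}
    \kappa(\beta):=\beta\log c_0+(1+\beta)\log(1+\beta)-\beta\log\beta .
\end{align*}
This function is increasing, and tends to $0$ as $\beta\to+0$.

\begin{lem}\label{lem:cost}
Take a family of gradings of a word of length $N$, and lower the grades of each member by at most $\beta N$ in total. The weight of the resulting set of gradings is at least $e^{-\kappa(\beta)N}$ times that of the original family.
\end{lem}

\begin{proof}
Put $k:=\lfloor\beta N\rfloor$. Each resulting grading $X$ has at most $\binom{N+k}{k}$ preimages, each of weight at most $c_0^k\,\wt(X)$. We have $\binom{N+k}{k}c_0^k\leq e^{\kappa(\beta)N}$.
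\end{proof}

\subsection{Mechanical words}
For $\theta\in(0,1)$ and $\eta\in\bR/\bZ$, the \emph{mechanical word} $w^L_{\theta,\eta}$ has letters numbered by $0\leq i<L$. Its $i$-th letter is $\sv$ if $\lfloor\eta+(i+1)\theta\rfloor>\lfloor\eta+i\theta\rfloor$, and $\sh$ otherwise. We call $\theta$ its \emph{frequency}. The number of letters $\sv$ differs from $L\theta$ by less than $1$, and every factor is mechanical of the same frequency.

For a real function $F$ on the words of length $L$, put
\begin{align*}
    \mathbb{E}_\theta F:=\int_0^1F(w^L_{\theta,\eta})\,d\eta .
\end{align*}
It is continuous in $\theta$, by dominated convergence. The next lemma is Hecke's classical telescoping argument.

\begin{lem}\label{lem:Hecke}
For all $\theta$, $\eta$ and $n$, we have
\begin{align*}
    \bigg|\sum_{t=0}^{n-1}F(w^L_{\theta,\eta+t\theta})-n\,\mathbb{E}_\theta F\bigg|\leq2L(L+1)\max|F|.
\end{align*}
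\end{lem}

\begin{proof}
The map $\eta\mapsto F(w^L_{\theta,\eta})$ is a right-continuous step function on the circle, which jumps only at the points $-i\theta$ with $0\leq i\leq L$. Comparing jumps and integrals, we see that it equals $\mathbb{E}_\theta F+\sum_{i=0}^Lb_i\{\eta+i\theta\}$, where $\sum_ib_i=0$ and $|b_i|\leq2\max|F|$. Here $\{\cdot\}$ is the fractional part. The sum over $t$ of $\{\eta+(t+i)\theta\}-\{\eta+t\theta\}$ telescopes, and its absolute value is at most $i$.
\end{proof}

\subsection{Tight gradings}\label{subsec:tight}
Write $(p,q)=k(a,b)$ with $a,b>0$ coprime. Choose integers $d_1>p$ and $d_2>q$ with $d_1b-d_2a=1$. The \emph{maximal Dyck path} $D$ is the word $w^{d_1+d_2}_{\theta',0}$ with $\theta':=d_2/(d_1+d_2)$, read cyclically. Note that
\begin{align}\label{eq:frequency}
    \bigg|\theta'-\frac{q}{p+q}\bigg|\leq\frac1{p+q}.
\end{align}

Consider gradings of $D$ in which the letters $\sv$ have total grade $p$, and the letters $\sh$ have total grade $q$. The \emph{shadow} of a letter $\sh$ is the shortest factor that begins with it and has $r_2=0$. The shadow of a letter $\sv$ is the shortest factor that ends with it and has $r_1=0$. The grading is \emph{tight} if it has no bad cyclic factor, and one of the following holds:
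\begin{enumerate}
    \item[(T1)] each $\sv$ of positive grade lies in the shadow of some $\sh$;
    \item[(T2)] each $\sh$ of positive grade lies in the shadow of some $\sv$.
\end{enumerate}

\begin{thm}[Burcroff--Lee--Mou \cite{BLM1,BLM2}]\label{thm:BLM}
For any choice of $(d_1,d_2)$ as above, $\tau(p,q)$ is the total weight of the tight gradings of $D$.
\end{thm}

Define the \emph{height} of the vertex just before the letter number $t$ of $D$ as the residue of $td_2$ in $[0,d_1+d_2)$. A letter $\sh$ begins at a height in $[0,d_1)$ and raises the height by $d_2$. A letter $\sv$ lowers the height by $d_1$ and ends at a height in $[0,d_2)$.

For $0\leq e<k$, let $w_e$ be the factor of $D$ of length $p+q+1$ that begins at height $e$. Advancing by $a+b$ letters changes the height by $-1$ modulo $d_1+d_2$. Hence $w_e$ ends at height $e+d_2-k\in[0,d_2)$. It follows that $w_e$ ends with $\sv$, and consists of $p+1$ letters $\sh$ and $q$ letters $\sv$.

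\begin{prop}\label{prop:words}
\begin{enumerate}
    \item The number $\tau(p,q)$ is at most the total weight of the compatible gradings of $w_0,\dots,w_{k-1}$ with $\mathbf{r}=(1,0)$.
    \item It is at least the total weight of the closed compatible gradings of $w_0$ with $\mathbf{r}=(1,0)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take a tight grading that satisfies (T1). The shadows of the letters $\sh$ of positive grade are nested or disjoint. The maximal ones, say $Y_1,\dots,Y_n$, contain all the letters of positive grade. Each $Y_i$ begins with $\sh$, ends with $\sv$, and has $r_2<0$ on its non-empty proper prefixes. We have $r_1(Y_i)\geq1$, since otherwise the shortest non-empty prefix of $Y_i$ with $r_1\leq0$ would be bad.

Let $p_i$ and $q_i$ be the total grades of the letters $\sv$ and $\sh$ in $Y_i$, and let $e_i$ be its initial height. Then $Y_i$ has $p_i+r_1(Y_i)$ letters $\sh$ and $q_i$ letters $\sv$. Its final height is less than $d_2$, which means that
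\begin{align}\label{eq:block}
    k_i:=d_1q_i-d_2p_i>e_i+d_2\,(r_1(Y_i)-1)\geq0 .
\end{align}
For a grading satisfying (T2), the symmetric argument would give $d_2p_i-d_1q_i>0$ for each maximal shadow. This is impossible, because $d_1q-d_2p=k$. So only (T1) occurs.

Since $\sum_ik_i=k<d_2$, the inequality \eqref{eq:block} forces $r_1(Y_i)=1$ and $e_i<k_i$. The vector $(p_i,q_i)-k_i(a,b)$ is an integral multiple of $(d_1,d_2)$, and its first entry has absolute value at most $p<d_1$. Hence it vanishes. Thus $Y_i$ has length $k_i(a+b)+1$ and begins with the letter number $-e_i(a+b)$. In particular it contains the letter number $0$. Therefore $n=1$, and $Y_1$ is a compatible grading of $w_{e_1}$ with $\mathbf{r}=(1,0)$.

(2) Extend such a grading to $D$ by zero. The total grades are $p$ and $q$, and there is no bad cyclic factor by Lemma~\ref{lem:glue}~(2). Every prefix of $w_0$ has $r_2\leq0$, so the prefix that ends just before a given letter $\sv$ has $r_2<0$. The last earlier prefix with $r_2=0$, possibly empty, is followed by a letter $\sh$ whose shadow contains the given $\sv$. Hence (T1) holds.
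\end{proof}

\begin{ex}
Let $\varphi_1=(1+x)^m$, $\varphi_2=(1+y)^m$ and $(p,q)=(2,3)$. Then $w_0=\sh\sv\sh\sv\sh\sv$. Its closed compatible gradings with $\mathbf{r}=(1,0)$ are
\begin{align*}
    (3,0,0,0,0,2),\qquad(3,0,0,1,0,1),\qquad(2,0,1,0,0,2).
\end{align*}
Their total weight is $\binom m3\binom m2+\binom m3m^2+m\binom m2^2$. For $m=3$ this is $39$, in agreement with the known value $\chi(M^3_{2,3})=13$.
\end{ex}

\section{Growth rate theorem}\label{sec:growth}

\subsection{The convex function}
For a word $w$ and $\xi\in\bR^2$, put
\begin{align*}
    Z_w(\xi):=\sum_X\wt(X)\,e^{-\inprod{\mathbf{r}(X)}{\xi}},
\end{align*}
where $X$ runs over the compatible gradings of $w$. This is a positive Laurent polynomial in $e^{\xi_1}$ and $e^{\xi_2}$. The same sum over a cyclic Dyck path defines the greedy elements of \cite{LLZ,Rupel}, which include the cluster variables. By Lemma~\ref{lem:glue}~(1),
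\begin{align}\label{eq:submult}
    Z_{ww'}(\xi)\leq Z_w(\xi)Z_{w'}(\xi).
\end{align}

\begin{dfn}\label{def:pressure}
For $\theta\in(0,1)$, we define
\begin{align*}
    P_{\theta,L}(\xi):=\frac1L\int_0^1\log Z_{w^L_{\theta,\eta}}(\xi)\,d\eta,\qquad
    P_\theta(\xi):=\lim_{L\to\infty}P_{\theta,L}(\xi).
\end{align*}
\end{dfn}

By \eqref{eq:submult}, the sequence $LP_{\theta,L}(\xi)$ is subadditive. So the limit exists and equals $\inf_LP_{\theta,L}(\xi)$.

\begin{lem}\label{lem:minimum}
The function $P_\theta$ is finite and convex, and its gradients have norm at most $\ell$. If $\theta\in\Theta$, then it attains a minimum $s(\theta)>0$.
\end{lem}

\begin{proof}
Keeping only the gradings that vanish on all letters $\sh$, or only those that vanish on all letters $\sv$, we get
\begin{align}\label{eq:pure}
    P_\theta(\xi)\geq\max\big\{\theta\log\varphi_1(e^{\xi_1}),\ (1-\theta)\log\varphi_2(e^{\xi_2})\big\}-(1-\theta)\xi_1-\theta\xi_2 .
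\end{align}
So $P_\theta$ is finite. It is convex by Lemma~\ref{lem:log_convex}, and the bound on gradients follows from $\|\mathbf{r}(X)\|\leq\ell|X|$.

Let $\Delta$ be the triangle with vertices $(0,0)$, $(\ell_1\theta,0)$ and $(0,\ell_2(1-\theta))$, translated by $-(1-\theta,\theta)$. Since $\log\varphi_i(e^t)>\max\{0,\ell_it\}$, we have $P_\theta(\xi)>\max_{\alpha\in\Delta}\inprod{\alpha}{\xi}$. The interior of $\Delta$ contains $0$ exactly when $\theta\in\Theta$. Now apply Lemma~\ref{lem:balanced}.
\end{proof}

From now on we fix $\theta\in\Theta$, and write $P:=P_\theta$ and $s:=s(\theta)$. A \emph{$\delta$-word} is a mechanical word whose frequency differs from $\theta$ by less than $\delta$.

\begin{lem}\label{lem:upper}
For $\xi\in\bR^2$ and $\ve>0$, there are $\delta,C>0$ such that every $\delta$-word $w$ satisfies $\log Z_w(\xi)\leq|w|(P(\xi)+\ve)+C$.
\end{lem}

\begin{proof}
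Choose $L$, and then $\delta$, so that $P_{\theta',L}(\xi)<P(\xi)+\ve$ whenever $|\theta'-\theta|<\delta$. Cut $w$ at all the positions in one residue class modulo $L$, and apply \eqref{eq:submult}. The two end pieces contribute a bounded amount. Now average over the $L$ residue classes, and use Lemma~\ref{lem:Hecke} for $F(u)=\log Z_u(\xi)$.
\end{proof}

\subsection{Gradings attached to a gradient}

\begin{prop}\label{prop:phase}
Let $\xi$ be a point where $P$ is differentiable, and put $\alpha:=\nabla P(\xi)$. For each $\ve>0$ there is $\delta>0$ such that every $\delta$-word of sufficiently large length $M$ has a family of compatible gradings with the following properties:
\begin{enumerate}
    \item its weight is at least $\exp\big(M(H(\xi)-\ve)\big)$;
    \item each member $X$ satisfies $\|\mathbf{r}(X)+M\alpha\|\leq\ve M$;
    \item all members are left-closed if $\alpha_1\leq0$, and right-closed otherwise.
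\end{enumerate}
\end{prop}

\begin{proof}
Let $\beta>0$. Call a compatible graded word of length $L$ \emph{regular} if all its factors $Y$ satisfy $\big\|\mathbf{r}(Y)+|Y|\alpha\big\|\leq\beta L$. Call a word of length $L$ \emph{good} if its regular gradings have weight at least $\exp\big(L(H(\xi)-\beta-2\beta\|\xi\|)\big)$.

\smallskip
\noindent\textbf{Step 1: Most words are good.}
Let $u=w^L_{\theta,\eta}$ with $\eta$ uniformly distributed. We show that $u$ is good with probability tending to $1$ as $L\to\infty$. The method is the exponential tilting of large deviation theory; see \cite{DZ}.

By Lemma~\ref{lem:upper}, $L^{-1}\log Z_u(\xi)$ is at most $P(\xi)+o(1)$, uniformly in $\eta$. Its mean is at least $P(\xi)$. Hence it converges to $P(\xi)$ in probability.

Choose $\lambda>0$ such that
\begin{align*}
    P(\xi+\lambda v)\leq P(\xi)+\lambda\inprod{\alpha}{v}+\lambda\beta/4
\end{align*}
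for the four vectors $v=(\pm1,0),(0,\pm1)$. Suppose that a compatible grading of $u$ is not regular. Then there are such a $v$ and a decomposition $u=u_1u_2u_3$ for which the grading $Y$ of $u_2$ satisfies $-\inprod{\mathbf{r}(Y)}{v}-|u_2|\inprod{\alpha}{v}>\beta L$. For a fixed $v$ and a fixed decomposition, these gradings contribute to $Z_u(\xi)$ at most
\begin{align*}
    e^{-\lambda\beta L-\lambda|u_2|\inprod{\alpha}{v}}Z_{u_1}(\xi)Z_{u_2}(\xi+\lambda v)Z_{u_3}(\xi)\leq C'e^{L(P(\xi)-\lambda\beta/2)}.
\end{align*}
Here we used Lemma~\ref{lem:upper} with $\lambda\beta/4$ in place of $\ve$, and $C'$ is independent of $u$ and $L$. There are at most $4L^2$ choices. So, with probability tending to $1$, the regular gradings contribute at least $e^{L(P(\xi)-\beta)}$ to $Z_u(\xi)$. Each of them satisfies $-\inprod{\mathbf{r}(X)}{\xi}\leq L\inprod{\alpha}{\xi}+2\beta L\|\xi\|$, and the claim follows.

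\smallskip
\noindent\textbf{Step 2: We have $\alpha_1\leq0$ or $\alpha_2\leq0$.}
Suppose not, and take $\beta<\min\{\alpha_1,\alpha_2\}/3$. By Step 1 there is a regular graded word $X$ of some length $L$. Let $X_1$ be the longest prefix, possibly empty, that maximizes $r_2$. Let $X_3$ be the longest suffix that maximizes $r_1$. From $0\leq r_2(X_1)\leq\beta L-|X_1|\alpha_2$ we get $|X_1|<L/3$, and likewise $|X_3|<L/3$. So $X=X_1X_2X_3$ with $X_2$ non-empty. All non-empty prefixes of $X_2$ have $r_2<0$, and all its non-empty suffixes have $r_1<0$. In particular $X_2$ begins with $\sh$ and ends with $\sv$. Thus it is bad, a contradiction.

\smallskip
\noindent\textbf{Step 3: Concatenation.}
We treat the case $\alpha_1\leq0$. Otherwise $\alpha_2\leq0$, and the argument is symmetric. The prefixes of a regular word have $r_1\geq-\beta L$. By Lemma~\ref{lem:glue}~(4) and Lemma~\ref{lem:cost}, each good word therefore has a family of left-closed compatible gradings with $\|\mathbf{r}+L\alpha\|\leq2\beta L$ and of weight at least
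\begin{align*}
    \exp\big(L(H(\xi)-\beta-2\beta\|\xi\|-\kappa(\beta))\big).
\end{align*}

Fix $L$ so that the probability in Step 1 exceeds $1-\beta$. By continuity, this remains true for all frequencies within some $\delta$ of $\theta$. By Lemma~\ref{lem:Hecke}, a $\delta$-word of large length $M$ has at least $(1-2\beta)M$ good factors. Sorting them by their positions modulo $L$, we find disjoint good factors that cover at least $(1-2\beta)M$ letters.

Grade these factors independently using the families above, and give grade $0$ to the other letters. The resulting gradings are left-closed and compatible by Lemma~\ref{lem:glue}~(2). They satisfy (1) and (2) once $\beta$ is small enough in terms of $\ve$ and $\xi$.
\end{proof}

\subsection{Gluing at the minimum}
At the minimum of $P$, the vectors $\mathbf{r}$ of the families just constructed can be made to cancel.

\begin{prop}\label{prop:closed_family}
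For each $\ve>0$ there is $\delta>0$ with the following property. For every $\delta$-word of sufficiently large length $N$, the closed compatible gradings with $\|\mathbf{r}\|\leq\ve N$ have weight at least $e^{N(s-\ve)}$.
\end{prop}

\begin{proof}
Put $\theta_0:=\frac12\min\{\theta,1-\theta\}$ and $c:=(\ell+3)/\theta_0$. Take an integer $K>c$, and put $\beta:=1/K$. Choose $\xi^{(j)}$ and $t_j$ by Lemma~\ref{lem:three}. Choose $\delta<\theta_0/2$ so that Proposition~\ref{prop:phase} holds for each $\xi^{(j)}$, with $\beta$ in place of $\ve$. Call the index $j$ \emph{left} or \emph{right} according to the alternative in Proposition~\ref{prop:phase}~(3). Put
\begin{align*}
    M:=\lfloor(1-c\beta)N/K\rfloor,\qquad M_j:=\lfloor t_jM\rfloor .
\end{align*}

Divide the given word into a \emph{core} and $K$ segments of length $M_j$ for each $j$. The segments with left index lie to the left of the core, and the others to its right. We order them so that the word is built up from the core in $K$ rounds, each of which attaches one segment for each $j$.

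Give grade $0$ to the core. It is closed and compatible, and its length lies between $c\beta N$ and $c\beta N+4K$. So for large $N$, both entries of its vector $\mathbf{r}$ are at least $\theta_0c\beta N=(\ell+3)\beta N$.

Grade the segments independently using Proposition~\ref{prop:phase}. For large $N$, a complete round changes $\mathbf{r}$ by a vector of norm at most
\begin{align*}
    \beta M+\Big\|\sum_jM_j\nabla P(\xi^{(j)})\Big\|\leq2\beta M+3\ell\leq3\beta M .
\end{align*}
Any number of complete rounds thus changes it by at most $3\beta N$. Any part of a round changes it by at most $\ell M\leq\ell\beta N$. Hence both entries of $\mathbf{r}$ remain non-negative while the letters are attached one at a time. By Lemma~\ref{lem:glue}~(3), the graded word is closed and compatible after each segment.

For large $N$, the final gradings satisfy $\|\mathbf{r}\|\leq(c+4)\beta N$. The logarithm of their total weight is at least
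\begin{align*}
    K\sum_jM_j\big(H(\xi^{(j)})-\beta\big)\geq(1-c\beta)N(s-2\beta)-O(1),
\end{align*}
where the constant does not depend on $N$. It remains to take $K$ large.
\end{proof}

Proposition~\ref{prop:words} requires the exact value $\mathbf{r}=(1,0)$. We reach it by adding a thin outer shell. Recall the word $w_0$ attached to $(p,q)$ in Section~\ref{subsec:tight}.

\begin{prop}\label{prop:shell}
There are $\delta,C>0$ with the following property. Suppose that the frequency $\theta'$ of $w_0$ is within $\delta$ of $\theta$, and let $1\leq R<|w_0|/C$. Then there are a factor $w'$ of $w_0$ with $|w'|\geq|w_0|-CR$, and an integral vector $\mathbf{r}^\ast\in[R,CR]^2$, such that every closed compatible grading of $w'$ with $\mathbf{r}=\mathbf{r}^\ast$ extends to a closed compatible grading of $w_0$ with $\mathbf{r}=(1,0)$.
\end{prop}

\begin{proof}
Put $\sigma:=d_2/d_1$, $\rho_1:=\ell_1-1/\sigma$ and $\rho_2:=\ell_2-\sigma$. The condition $\theta'\in\Theta$ reads $\ell_1\sigma+\ell_2/\sigma<\ell_1\ell_2$. It implies $\rho_1,\rho_2>0$ and $\rho_1\rho_2>1$. So for small $\delta$, the numbers $\rho_1$, $\rho_2$ and $\rho_1\rho_2-1$ are bounded below by some $\gamma>0$ that depends only on $\theta$.

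\smallskip
\noindent\textbf{Step 1: Removing pieces from both ends.}
Regard $w_0$ as a factor of the periodic word defined by $D$. Reading forward from the beginning of $w_0$, cut this word into \emph{left pieces} $\sh\sv\cdots\sv$. Reading backward from the end of $w_0$, cut it into \emph{right pieces} $\sh\cdots\sh\sv$.

The word $w_0$ begins at height $0$, and the left pieces end at heights in $[0,d_1)$. So the first $i$ left pieces contain $\lfloor\sigma i\rfloor$ letters $\sv$. The right pieces begin and end at heights in $[0,d_2)$. So the number of letters $\sh$ in any $j$ consecutive right pieces differs from $j/\sigma$ by less than $1$. Let $\psi(j)$ be this number for the last $j$ of them. In particular, a left piece has at most $\ell_2$ letters $\sv$, and a right piece has at most $\ell_1$ letters $\sh$. Therefore the functions
\begin{align*}
    I(j):=1+\ell_1j-\psi(j),\qquad J(i):=\ell_2i-\lfloor\sigma i\rfloor
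\end{align*}
are non-decreasing, and
\begin{align}\label{eq:IJ}
    \rho_1j<I(j)<\rho_1j+2,\qquad\rho_2i\leq J(i)<\rho_2i+1 .
\end{align}

Give grade $\ell_2$ to the letter $\sh$ of each left piece, grade $\ell_1$ to the letter $\sv$ of each right piece, and grade $0$ to their other letters. All pieces are then compatible. The left ones are left-closed, and the right ones are right-closed.

Let $w(i,j)$ be obtained from $w_0$ by removing $i$ left pieces and $j$ right pieces, when these do not overlap. A grading of $w(i,j)$, extended by the graded pieces, has $\mathbf{r}=(1,0)$ exactly when its own vector $\mathbf{r}$ equals
\begin{align*}
    \mathbf{r}(i,j):=\big(I(j)-i,\ J(i)-j\big).
\end{align*}
Call $(i,j)$ \emph{accessible} if there is a monotone lattice path from $(0,0)$ to $(i,j)$ along which both entries of this vector are non-negative. In that case, every closed compatible grading of $w(i,j)$ with $\mathbf{r}=\mathbf{r}(i,j)$ extends to a closed compatible grading of $w_0$. Indeed, we follow the path backward and attach one piece at each step. Lemma~\ref{lem:glue}~(3) applies, since $r_2\geq0$ on the proper suffixes of a left piece, and $r_1\geq0$ on the proper prefixes of a right piece.

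\smallskip
\noindent\textbf{Step 2: An expanding path.}
Put $i_0=j_0=0$, $i_{n+1}:=I(j_n)$ and $j_{n+1}:=J(i_{n+1})$. By \eqref{eq:IJ},
\begin{align*}
    (1+\gamma)\,i_n<i_{n+1}<\ell^2i_n+\ell+2 .
\end{align*}
Since $I$ and $J$ are non-decreasing, all the lattice points on the staircase
\begin{align*}
    (i_0,j_0)\to(i_1,j_0)\to(i_1,j_1)\to(i_2,j_1)\to\cdots
\end{align*}
are accessible. Let $n$ be the first index with $i_n\geq C_1R$, for a constant $C_1$. Put $i:=\lfloor(i_n+i_{n+1})/2\rfloor$ and $\mathbf{r}^\ast:=\mathbf{r}(i,j_n)$. Then
\begin{align*}
    r_1^\ast=i_{n+1}-i\geq\frac{\gamma C_1R}{2},\qquad
    r_2^\ast=J(i)-J(i_n)\geq\frac{\gamma(\gamma C_1R-1)}{2}-1 .
\end{align*}
Both are at least $R$ if $C_1$ is large in terms of $\gamma$. The numbers $i_{n+1}$ and $j_n$ are $O(R)$, and each piece has at most $\ell+1$ letters. So $\|\mathbf{r}^\ast\|$ and the number of removed letters are at most $CR$ for a suitable $C$. As $CR<|w_0|$, the removed pieces do not overlap, and we take $w':=w(i,j_n)$.
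\end{proof}

\subsection{Growth rate of the wall functions}

\begin{thm}\label{thm:growth}
Let $\theta\in\Theta$. If $p+q\to\infty$ and $q/(p+q)\to\theta$, then
\begin{align*}
    \frac{\log\tau(p,q)}{p+q}\longrightarrow s(\theta)=\min P_\theta>0 .
\end{align*}
Moreover, $s$ is continuous on $\Theta$.
\end{thm}

\begin{proof}
The words $w_e$ have length $N:=p+q+1$, and their frequency tends to $\theta$ by \eqref{eq:frequency}. Let $\xi$ be a minimizer of $P$. Proposition~\ref{prop:words}~(1) gives
\begin{align}\label{eq:tau_upper}
    \tau(p,q)\leq\exp(\xi_1)\sum_{e=0}^{k-1}Z_{w_e}(\xi).
\end{align}
Since $k\leq N$, Lemma~\ref{lem:upper} shows that $\limsup N^{-1}\log\tau(p,q)\leq s$.

For the lower bound, take $C$ from Proposition~\ref{prop:shell}. Let $0<\ve<s$ satisfy $4C\ve<\min\{\theta,1-\theta\}$, and apply that proposition with $R=\ve N$. We get a factor $w'$ of length at least $(1-C\ve)N$, and a vector $\mathbf{r}^\ast$. By Proposition~\ref{prop:closed_family}, the closed compatible gradings of $w'$ with $\mathbf{r}\in[0,R]^2$ eventually have weight at least $\exp\big((1-C\ve)N(s-\ve)\big)$.

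For large $N$, the word $w'$ has more than $CR$ letters of each kind. So we can lower the grades of each of these gradings until $\mathbf{r}=\mathbf{r}^\ast$. The total lowering is at most $2CR\leq4C\ve|w'|$, and the gradings remain closed and compatible. We then extend them to $w_0$, which does not decrease their weights. Lemma~\ref{lem:cost} and Proposition~\ref{prop:words}~(2) yield
\begin{align*}
    \liminf\frac{\log\tau(p,q)}{N}\geq(1-C\ve)(s-\ve)-\kappa(4C\ve).
\end{align*}
Letting $\ve\to0$ proves the convergence.

Finally, let $\theta_n\to\theta$ in $\Theta$. By the convergence at $\theta_n$, we can choose $(p_n,q_n)$ with $p_n+q_n\geq n$, such that $q_n/(p_n+q_n)$ is within $1/n$ of $\theta_n$, and $\log\tau(p_n,q_n)/(p_n+q_n)$ is within $1/n$ of $s(\theta_n)$. The convergence at $\theta$ then gives $s(\theta_n)\to s(\theta)$.
\end{proof}

\subsection{Growth rate for Kronecker moduli spaces}
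Let $\varphi_1=(1+x)^m$ and $\varphi_2=(1+y)^m$ with $m\geq3$, and put $Q(p,q):=mpq-p^2-q^2$. The conditions $q/(p+q)\in\Theta$, $Q(p,q)>0$ and $r_-<q/p<r_+$ are equivalent.

We use two standard facts about coprime pairs with $Q(p,q)>0$; see \cite{Rei-survey,Wei-loc}. First, $M^m_{p,q}$ is non-empty and has no odd cohomology, so that $\chi(M^m_{p,q})\geq1$. Second, duality and the reflection functors give isomorphisms
\begin{align}\label{eq:reflection}
    M^m_{p,q}\cong M^m_{q,p},\qquad M^m_{p,q}\cong M^m_{p,mp-q}.
\end{align}

\begin{thm}[Douglas's conjecture]\label{thm:Douglas}
Put $f(r):=(1+r)\,s\big(r/(1+r)\big)$ for $r_-<r<r_+$, and $f(r_\pm):=0$. Then $f$ is continuous on $[r_-,r_+]$, and \eqref{eq:Douglas} holds for every $r\in[r_-,r_+]$.
\end{thm}

\begin{proof}
On the open interval, this follows from Theorems~\ref{thm:Reineke} and \ref{thm:growth}.

The moves \eqref{eq:reflection} preserve $Q$, and they can be used to decrease $p+q$ unless $2/m\leq q/p\leq m/2$. In this range, $p+q$ is bounded by a constant times $\sqrt{Q(p,q)}$. Moreover, $\log\tau(p,q)=O(p+q)$, by \eqref{eq:tau_upper} with $\xi=0$. Hence
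\begin{align*}
    0\leq\log\chi(M^m_{p,q})\leq C_m\sqrt{Q(p,q)}
\end{align*}
for all coprime pairs with $Q(p,q)>0$, where $C_m$ depends only on $m$. This proves \eqref{eq:Douglas} at $r_\pm$. It also gives $f(r)\leq C_m\sqrt{Q(1,r)}$, so $f$ is continuous at $r_\pm$.
\end{proof}

In particular, Weist's computation \cite{Wei-loc} gives $f(1)=K_m$. We end with the closed formula.

\begin{prop}\label{prop:closed}
On $(r_-,r_+)$, the ratio $f(r)/\sqrt{mr-r^2-1}$ lies between two positive constants. For $m\geq40$, the formula \eqref{eq:closed} fails at $r=m/2$.
\end{prop}

\begin{proof}
The ratio is continuous and positive. By \eqref{eq:reflection}, it is invariant under $r\mapsto1/r$ and $r\mapsto m-r$. These moves take every rational $r$ into the compact interval $[2/m,m/2]$, and the first assertion follows.

Write $(x,y)=(e^{\xi_1},e^{\xi_2})$ and $\theta=r/(1+r)$. Then \eqref{eq:pure} reads
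\begin{align*}
    (1+r)P_\theta(\xi)\geq\max\{mr\log(1+x),\ m\log(1+y)\}-\log x-r\log y .
\end{align*}
Put $r=m/2$, and replace the maximum by the average with weights $2/m^2$ and $1-2/m^2$. Using $1+x\geq x$, $1+y\geq y$ and $(1+y)^2\geq4y$, we get
\begin{align*}
    (1+r)P_\theta(\xi)\geq\Big(m-\frac2m\Big)\log(1+y)-\frac m2\log y\geq\Big(m-\frac4m\Big)\log2 .
\end{align*}
Thus $f(m/2)\geq(m-4/m)\log2$. On the other hand, $K_m\leq2\log(m-1)+1$. So the right-hand side of \eqref{eq:closed} at $r=m/2$ is at most $\big(\log(m-1)+\frac12\big)\sqrt{m+2}$.

At $m=40$, the lower bound exceeds $27.6$, while the upper bound is less than $27$. For $m\geq40$, the derivative in $m$ of the former exceeds $0.69$, and that of the latter is less than $0.5$.
\end{proof}

\begin{rem}
Unlike the argument in \cite{Ish}, ours does not need the minimizer to be unique. We do not know whether the minimizer of $P_\theta$ is unique, or whether $f$ is differentiable at rational slopes.
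\end{rem}

\end{document}
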